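\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Peel}{\mathtt{Peel}}
\newcommand{\Select}{\mathtt{Select}}
\newcommand{\Thin}{\mathtt{Thin}}
\newcommand{\Merge}{\mathtt{Merge}}

\begin{document}
\title{Distributed Maximum Weight Independent Set Approximation\\ with Ratio Sublinear in the Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{maximum weight independent set (MWIS)} in the CONGEST model, on $n$-node graphs with arboricity $\alpha$ and maximum degree $\Delta$. Gil [OPODIS 2023] gave deterministic algorithms with ratio $O(\alpha)$ in $O(\alpha^{\tau}\log n)$ rounds and with ratio $\lfloor(2+\epsilon)\alpha\rfloor$ in $O(\alpha\log n)$ rounds. Faour and Kuhn [DISC 2025] reduced the runtime, but the ratio remained linear in $\alpha$. For any constants $\tau,\epsilon>0$, we obtain the following.
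\begin{itemize}
\item A deterministic $O(\alpha/\log\alpha)$-approximation in $O(\alpha^{\tau}\log n)+\poly\log n$ rounds, and a deterministic $O(\alpha/\sqrt{\log\alpha})$-approximation in $O(\alpha+\alpha^{\tau}\log n)$ rounds.
\item A deterministic $(2+\epsilon)\alpha$-approximation in $O(\log^2\alpha+\log^*n)$ rounds.
\item A randomized $O(\alpha\log\log\alpha/\log^2\alpha)$-approximation in $\alpha^{\tau}\poly\log n$ rounds. This ratio is optimal up to the $\log\log\alpha$ factor, unless NP has circuits of quasi-polynomial size.
\item A deterministic $O(\Delta/\log\Delta)$-approximation in $O(\Delta\log\log\Delta+\log^*n)$ rounds. This ratio matches a known unconditional lower bound for $o(\log_\Delta n)$ rounds.
\end{itemize}
The sublinear ratios rest on two procedures. The first discards nodes that contribute little to the optimum until all neighborhoods are fractionally colorable with few colors. The second turns these colorings into a heavy independent set.
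\end{abstract}

\section{Introduction}

Maximum independent set is hard to approximate within $n^{1-\epsilon}$ in general graphs \cite{Has96}, so much attention has gone to sparse graphs. For maximum degree $\Delta$, hardness of approximation within $\Omega(\Delta/\log^2\Delta)$ was proved under the Unique Games Conjecture \cite{AKS11}, and later as NP-hardness under randomized reductions \cite{BK19}. Semidefinite programming gives the ratio $O(\Delta\log\log\Delta/\log\Delta)$ (see, e.g., \cite{Hal02}). Bansal, Gupta and Guruganesh \cite{BGG15}, building on \cite{Ban15}, matched the hardness bound up to $\poly\log\log\Delta$ factors in time $2^{O(\Delta)}\poly(n)$.

In the LOCAL model, $\poly\log n$ rounds suffice for a $(1+\epsilon)$-approximation \cite{GKM17,RG20}. In the CONGEST model, the algorithms of \cite{BCGS17,BHR20,KKSS20,FGGKR23} all have ratio $\Theta(\Delta)$. In both models, algorithms with $o(\log_\Delta n)$ rounds have ratio $\Omega(\Delta/\log\Delta)$ \cite{Alon10,BHR20}.

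\subsection{Our Objective and Motivation}

We are interested in ratios that depend on the arboricity $\alpha\le\Delta$. Kawarabayashi et al.\ \cite{KKSS20} obtained the ratio $8(1+\epsilon)\alpha$. Gil \cite{Gil23} gave a deterministic $\lfloor(2+\epsilon)\alpha\rfloor$-approximation in $O(\alpha\log n)$ rounds and a deterministic $8^k\alpha$-approximation in $O(k\alpha^{1/k}\log n)$ rounds. The latter yields the ratio $O(\alpha)$ in $O(\alpha^\tau\log n)$ rounds. Faour and Kuhn \cite{FK25} then found two faster algorithms, listed in Table~\ref{table}.

Every published ratio that we know of for $\poly(\alpha,\log n)$ rounds is linear in $\alpha$. There is a common reason. The analyses compare the output with the total weight or with the standard linear relaxation, and on a union of cliques both exceed the optimum by a factor $\Omega(\alpha)$. Our objective is a ratio $o(\alpha)$. This requires a stronger upper bound on the optimum that can still be computed with short messages, even though the degrees are unbounded.

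\subsection{Our Contributions}

\subparagraph{Outline of the procedures.}
We order the graph in layers so that each node has $O(\alpha)$ neighbors, its \emph{parents}, in its own and earlier layers. Procedure $\Peel(k)$ removes a set of nodes in which every independent set has at most a $3/k$ fraction of the total weight. Afterwards, the remaining children of every node are fractionally $2k$-colorable. Repeating this for several values of $k$ gives each node a number $a(v)$, roughly the logarithm of the number of colors it needs, such that
\[
\OPT=O\Big(\sum_v w(v)/a(v)^2\Big).
\]
On nodes with a common value of $a$, Procedure $\Select$ collects an $\Omega(\log\alpha/(a\alpha))$ fraction of the weight. The gap between $1/a$ and $1/a^2$ pays for choosing among the values of $a$.

Local colorability was used to find large independent sets by Alon \cite{Alon96} and Johansson \cite{Joh96}, and for sequential approximation in \cite{Ban15,BGG15}. For degenerate graphs, the existence of sets like those found by $\Select$ is due to Martinsson and Steiner \cite{MS25} in the triangle-free case and to Dhawan \cite{Dha26} in the locally colorable case. $\Select$ is a deterministic distributed variant of their random process, and its boosting move goes back to Johansson.

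\subparagraph{Our bounds.}
Throughout, $\tau,\epsilon\in(0,1]$ are arbitrary constants. The following is our main theorem.

\begin{theorem}\label{thm:main}
A deterministic CONGEST algorithm computes an $O(\alpha/\log\alpha)$-approximation for MWIS in $O(\alpha^\tau\log n)+\poly\log n$ rounds.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Approx.}&\textbf{Runtime}&\textbf{Notes}\\\hline
$O(\alpha)$&$O(\alpha^\tau\log n)$&\cite{Gil23}\\
$\lfloor(2+\epsilon)\alpha\rfloor$&$O(\alpha\log n)$&\cite{Gil23}\\
$(4+\epsilon)\alpha$&$O(\log^2\alpha+\log^*n)$&\cite{FK25}\\
$(1+\epsilon)(2\alpha+1)$&$O(\log^3\alpha\log n)$&\cite{FK25}\\\hline
$O(\alpha/\log\alpha)$&$O(\alpha^\tau\log n)+\poly\log n$&Theorem~\ref{thm:main}\\
$O(\alpha/\sqrt{\log\alpha})$&$O(\alpha+\alpha^\tau\log n)$&Theorem~\ref{thm:sqrt}\\
$(2+\epsilon)\alpha$&$O(\log^2\alpha+\log^*n)$&Theorem~\ref{thm:fast}\\
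$O(\alpha\log\log\alpha/\log^2\alpha)$&$\alpha^\tau\poly\log n$&Theorem~\ref{thm:rand}; randomized\\
$O(\Delta/\log\Delta)$&$O(\Delta\log\log\Delta+\log^*n)$&Theorem~\ref{thm:degree}\\\hline
\end{tabular}
\caption{Earlier and new CONGEST bounds. All but one are deterministic.}\label{table}
\end{table}

Once $\alpha$ exceeds a suitable power of $\log n$, this is the runtime of the $O(\alpha)$-approximation of \cite{Gil23}. For all $\alpha$, a sublinear ratio is possible within the $O(\alpha\log n)$ rounds of Gil's other algorithm.

\begin{theorem}\label{thm:sqrt}
A deterministic CONGEST algorithm computes an $O(\alpha/\sqrt{\log\alpha})$-approximation for MWIS in $O(\alpha+\alpha^\tau\log n)$ rounds.
\end{theorem}

We can also combine the best earlier ratio, up to the floor, with the best earlier runtime.

\begin{theorem}\label{thm:fast}
A deterministic CONGEST algorithm computes a $(2+\epsilon)\alpha$-approximation for MWIS in $O(\log^2\alpha+\log^*n)$ rounds. This holds for every graph that has an orientation with out-degree at most $\alpha$.
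\end{theorem}

Randomization saves almost another logarithmic factor. Observation~\ref{obs:hard} shows that the result is conditionally optimal up to $O(\log\log\alpha)$.

\begin{theorem}\label{thm:rand}
A randomized CONGEST algorithm computes, in $\alpha^\tau\poly\log n$ rounds, an independent set whose expected weight is within a factor $O(\alpha\log\log\alpha/\log^2\alpha)$ of the optimum.
\end{theorem}

Finally, for bounded degree we match the lower bound of \cite{Alon10,BHR20}.

\begin{theorem}\label{thm:degree}
A deterministic CONGEST algorithm computes an $O(\Delta/\log\Delta)$-approximation for MWIS in $O(\Delta\log\log\Delta+\log^*n)$ rounds.
\end{theorem}

All theorems except Theorem~\ref{thm:fast} use the unrestricted local computation that the model allows, since nodes solve NP-hard problems on their neighborhoods. We do not know whether Theorem~\ref{thm:rand} can be derandomized, or whether the additive $\poly\log n$ term in Theorem~\ref{thm:main} can be removed.

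\section{Preliminaries}

Let $G=(V,E)$ have node weights $w$. We write $N(v)$ for the neighbors of $v$, $N[v]=N(v)\cup\{v\}$, and $G(U)$ for the subgraph induced by $U$. For a function $f$ on nodes, $f(U)=\sum_{v\in U}f(v)$. The weight of a MWIS is $\OPT(G)$. Logarithms are binary, and inside asymptotic notation they are at least $1$.

\subparagraph*{The CONGEST model.}
Nodes have unique $O(\log n)$-bit identifiers and exchange $O(\log n)$ bits per edge in each synchronous round. They know $n$ and an upper bound $\alpha\le n$ on the arboricity (in Section~\ref{sec:degree}, on the degree). Weights are integers of size $\poly(n)$. By scaling, we also allow a common denominator of size $\poly(n)$. Nodes of weight zero are deleted before a procedure is called.

\subparagraph*{Parents and layerings.}
A \emph{parent system of width $d$} gives each node $v$ a set $P(v)\subseteq N(v)$ of at most $d$ \emph{parents}, such that $u\in P(v)$ or $v\in P(u)$ (or both) for each edge $uv$. We put $P[v]=P(v)\cup\{v\}$ and call $C(z)=\{v:z\in P(v)\}$ the \emph{children} of $z$. Always $d=O(n)$. A graph with such a system is $2d$-degenerate, hence $(2d+1)$-colorable. Linial's algorithm \cite{Lin92}, with each node avoiding its parents, finds a proper $O(d^2)$-coloring in $O(\log^*n)$ rounds. If every $v$ sends $P(v)$ to its parents, then every $z$ learns $G(C(z))$ in $O(d)$ rounds.

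A \emph{$(d,\ell)$-layering} is a map $h:V\to[\ell]$ for which the parent system $P(v)=\{u\in N(v):h(u)\le h(v)\}$ has width $d$. The partition of Barenboim and Elkin \cite{BE10}, in reverse order, is a $(3\alpha,O(\log n))$-layering and takes $O(\log n)$ rounds. Both notions restrict to induced subgraphs.

\subparagraph*{Fractional colorings.}
A set $A$ is \emph{fractionally $k$-colorable} if some random independent subset of $A$ contains each node of $A$ with probability at least $1/k$. By the minimax theorem, if this fails then there is $g:A\to\mathbb R_{\ge0}$ with $g(S)<g(A)/k$ for every independent $S\subseteq A$.

A function $a:V\to\mathbb Z_{\ge1}$ is \emph{admissible} if every node $z$ has a random independent set $S_z\subseteq C(z)$ with
\[
\Pr[v\in S_z]\ge 2^{1-a(v)}\qquad\text{for all }v\in C(z).
\]
By deleting elements at random we may assume equality. Admissibility is preserved when nodes are deleted or the sets $C(z)$ shrink.

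\subparagraph*{Known tools.}
We use three deterministic CONGEST algorithms from the literature.

\begin{fact}[\cite{GK21}]\label{fact:def}
Given non-negative edge weights, a proper $q$-coloring and $\delta\in(0,1]$, one can compute in $O(1/\delta+\log^*q)$ rounds an $O(1/\delta)$-coloring whose monochromatic edges have at most a $\delta$ fraction of the weight.
\end{fact}

\begin{fact}[\cite{BE11}]\label{fact:arb}
For an integer $p\ge1$, the nodes of a graph of arboricity at most $\alpha$ can be split in $O(p^2\log n)$ rounds into $p$ classes that induce subgraphs of arboricity at most $\lfloor4\alpha/p\rfloor$.
\end{fact}

\begin{fact}[\cite{FFK21}, based on \cite{RG20}]\label{fact:cluster}
Given non-negative node weights and $\eta\in(0,1]$, one can compute in $\poly(\log n/\eta)$ rounds disjoint, pairwise non-adjacent clusters that contain at least a $1-\eta$ fraction of the weight. Each cluster comes with a tree in $G$ that contains it and has diameter $O(\log^3n/\eta)$, and each edge is in $O(\log n)$ trees.
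\end{fact}

In particular, all clusters can broadcast and compute sums simultaneously in $\poly(\log n/\eta)$ rounds.

\section{The $\Peel$ and $\Select$ Procedures}

\subsection{Procedure $\Peel$}

\begin{lemma}\label{lem:peel}
Given a parent system of width $d$ and $k\ge2$, $\Peel(k)$ computes in $O(d)$ rounds a set $U\subseteq V$ such that: (1) $\OPT(G(V\setminus U))\le3w(V)/k$; and (2) $C(z)\cap U$ is fractionally $2k$-colorable for every $z\in V$.
\end{lemma}

\begin{algorithm}[h]
\caption{Procedure $\Peel(k)$.}\label{alg:peel}
\begin{algorithmic}[1]
\State every $z$ learns $G(C(z))$ and its weights; all nodes are \emph{alive}
\For{$2d$ iterations}
\State every $z$, with alive children $A$, picks $y\in[0,1]^A$ that maximizes $y(A)$ subject to
\[\textstyle\sum_{v\in S}y(v)w(v)\le\frac1k\sum_{v\in A}y(v)w(v)\quad\text{for all independent }S\subseteq A\]
\State $z$ reports $\lfloor2d\,y(v)\rfloor/(2d)$ to each $v\in A$
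\State a node dies if all the reports it has received so far sum to at least $d$
\EndFor
\State return the set $U$ of alive nodes
\end{algorithmic}
\end{algorithm}

\subparagraph*{Overview of Algorithm~\ref{alg:peel}.}
Each node, alive or not, charges its children as much as it can while no independent set holds more than a $1/k$ fraction of the charged weight. The choice $y=0$ is always feasible. A node that is charged heavily dies.

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Let $Y(v)$ be the sum of the values $y(v)$ over all parents and iterations. The reports to $v$ sum to at most $2d$. There are at most $2d^2$ of them, each with rounding error at most $1/(2d)$. Hence $Y(v)\le3d$, and dead nodes have $Y(v)\ge d$. For an independent set $S$ of dead nodes, summing the constraints gives
\[
d\,w(S)\le\sum_{v\in S}Y(v)w(v)\le\frac1k\sum_{v\in V}Y(v)w(v)\le\frac{3d}{k}w(V).
\]
This proves (1).

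For (2), fix $z$ and an iteration. The set $B=\{v\in A:y(v)<1\}$ is fractionally $k$-colorable. Otherwise there is a nonzero $g\ge0$ on $B$ with $g(S)<g(B)/k$ for all independent $S\subseteq B$, and adding a small multiple of $g/w$ to $y$ contradicts maximality. A node of $C(z)\cap U$ receives the report $1$ fewer than $d$ times, so it lies in $B$ in at least half of the iterations. Pick a uniformly random iteration, and then a random independent subset of its set $B$. Each node of $C(z)\cap U$ is covered with probability at least $1/(2k)$.
\end{proof}

We may also start $\Peel$ with only the nodes of a set $V'$ alive. The same proof gives $U\subseteq V'$ with $\OPT(G(V'\setminus U))\le3w(V')/k$, and (2) still holds for every $z\in V$.

\begin{lemma}\label{lem:levels}
Given a parent system of width $d$, one can compute in $O(d\log\log d)$ rounds a partition $X_1,\dots,X_J$ of $V$, with $2^J=O(\log d)$, such that
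\[
\OPT(G)\le16\sum_j4^{-j}w(X_j)
\]
and the function $a$ that equals $2^{j+2}$ on $X_j$ is admissible.
\end{lemma}

\begin{proof}
Put $k_j=2^{2^j}$, and let $J\ge1$ be minimal with $k_J\ge2d+1$. Let $V_J=V$. For $j=J-1,\dots,1$, let $V_j$ be the output of $\Peel(k_j)$ started with $V_{j+1}$ alive. Put $V_0=\emptyset$ and $X_j=V_j\setminus V_{j-1}$.

We have $\OPT(G(X_j))\le3w(V_j)/k_{j-1}$, trivially so for $j=1$. Since $k_{j-1}\ge4^{j-1}$,
\[
\OPT(G)\le12\sum_j4^{-j}w(V_j)\le16\sum_j4^{-j}w(X_j).
\]
Each $C(z)\cap V_j$ is fractionally $2k_j$-colorable. For $j=J$ this holds because $G$ is $(2d+1)$-colorable. Let $S_z$ use the $j$-th coloring with probability $2^{-j}$, and be empty otherwise. A child in $X_j$ is covered with probability at least $2^{-j-1-2^j}\ge2^{1-2^{j+2}}$.
\end{proof}

\subsection{Procedure $\Select$}

\begin{lemma}\label{lem:select}
Suppose we are given a $(d,\ell)$-layering, an admissible function $a$, and positive integers $\lambda(v)$, with $a(v),\lambda(v)=O(\log n)$. Let $x_0(v)=2^{-\lambda(v)-1}$, and assume that
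\begin{equation}\label{eq:cond}
4a(v)\,x_0(P(v))\le\lambda(v)\qquad\text{for all }v.
\end{equation}
Then $\Select$ deterministically computes an independent set of weight at least $\frac14\sum_vw(v)x_0(v)$ in $O(d^{12}\ell+\log^*n)$ rounds.
\end{lemma}

We first compute a schedule that lets many nodes act at once. It adapts the color reductions of \cite{Lin92,Kuhn09}.

\begin{lemma}\label{lem:schedule}
Given a parent system of width $d$ and node weights $\mu$, one can compute in $O(d^6+\log^*n)$ rounds an $O(d^{12})$-coloring and a set $R$ with $\mu(R)\ge\mu(V)/2$ such that
\begin{itemize}
\item[$(*)$] for $v\in R$ and $u\in P[v]$, distinct nodes $z\in P[v]$ and $z'\in P[u]$ have distinct colors.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the identifiers as colors and $R=V$. We reduce the number of colors while maintaining $(*)$. Let $M=\max\{2^{12},(d+1)^3\}$.

In an iteration, let $b$ be the maximum of $M$ and the current bit length of colors. Let $q\in[Mb,2Mb]$ be prime. Identify the colors with distinct polynomials over $\mathbb F_q$ of degree at most $b/\log b$, and let $f_z$ be the polynomial of $z$. For $z\in P[v]$ and $t\in\mathbb F_q$, a node $v\in R$ \emph{objects} to $(z,t)$ if $f_z(t)=f_{z'}(t)$ for some $z'\ne z$ in $\bigcup_{u\in P[v]}P[u]$. By $(*)$, it objects to at most $(d+1)^2b/\log b$ values $t$ for each $z$.

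Each node $z$ picks the $t$ whose objectors have the least weight, and takes the new color $(t,f_z(t))$. Nodes that object to a chosen pair leave $R$. This preserves $(*)$. By averaging over $t$, the lost weight is at most $(d+1)^3\mu(V)/(M\log b)\le\mu(V)/\log b$.

The new colors have at most $4\log b+3\le\sqrt b$ bits. We stop after the first iteration with $b=M$, so there are $O(\log^*n)$ iterations and finally $O(M^4)$ colors. Along the iterations with $b>M$, the value $\log b$ exceeds $12$ and at least halves each time. The total loss is therefore at most $(\frac2{12}+\frac1{12})\mu(V)$.

In an iteration, each node sends the colors of $P[v]$ to its children and a $q$-bit list of objections to each parent. This is $O(Mb)$ bits per edge. The first iteration takes $O(M^2)$ rounds. Later $b\le M+O(\log\log n)$, so an iteration takes $O(1+M^2\log\log n/\log n)$ rounds. The total is $O(M^2+\log^*n)$.
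\end{proof}

\subparagraph*{Overview of Algorithm~\ref{alg:select}.}
The procedure keeps an independent set $I$ and values $x(v)\ge0$. It is guided by the potential
\[
\Phi=w(I)+\sum_{v\in V}\frac{w(v)}{\lambda(v)}\,x(v)\Big(\log\frac1{2x(v)}-2a(v)\,x(P(v))\Big),
\]
where a summand with $x(v)=0$ is zero. When its turn comes, a node $z$ sets $x(z)=0$ and makes one of the following \emph{moves}.
\begin{itemize}
\item \emph{Join:} add $z$ to $I$ and set $x=0$ on $C(z)$.
\item \emph{Boost} an independent set $S\subseteq C(z)$: multiply $x(v)$ by $2^{a(v)}$ for $v\in S$, and set $x=0$ on $C(z)\setminus S$.
\item \emph{Skip:} change nothing else.
\end{itemize}

\begin{algorithm}[h]
\caption{Procedure $\Select$.}\label{alg:select}
\begin{algorithmic}[1]
\State apply Lemma~\ref{lem:schedule} with $\mu=wx_0$; set $I=\emptyset$, $x=x_0$ on $R$, and $x=0$ elsewhere
\For{each layer $i=1,\dots,\ell$ and, within it, each color $c$}
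\State call $z$ \emph{active} if it has layer $i$, color $c$, and $x(z)>0$
\State each active node makes the move that would maximize $\Phi$ if no other node moved
\State each node with $x(v)\ge1/2$ sets $x(v)=0$\label{line:cut}
\EndFor
\State return $I$
\end{algorithmic}
\end{algorithm}

At the start of every step, each $x(v)$ is either $0$ or a power of two in $[x_0(v),1/4]$. A value that reaches $0$ stays there.

\begin{observation}\label{obs:move}
Every active node has a move that does not decrease $\Phi$.
\end{observation}

\begin{proof}
Let $z$ be active and $p=x(z)\le1/4$. Consider a random move: join with probability $p$, boost $S_z$ with probability $p$, and skip otherwise. For $v\ne z$, let $\xi_v$ be the factor by which $x(v)$ is multiplied. Then $\xi_v=1$ outside $C(z)$, and for $v\in C(z)$,
\[
\E[\xi_v]=p\,2^{1-a(v)}2^{a(v)}+1-2p=1,\qquad \E[\xi_v\log\xi_v]=2p\,a(v).
\]
Adjacent children $u,v$ have $\E[\xi_u\xi_v]=1-2p$, because $S_z$ is independent. Thus $\E[\xi_u\xi_v]\le1$ on every edge that avoids $z$.

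The weight $w(I)$ grows by $p\,w(z)$ in expectation. The summand of $z$ disappears, and it was at most $p\,w(z)$ since $p\ge x_0(z)$.

Now consider the summand of $v\ne z$, without its factor $w(v)/\lambda(v)$. The terms $-2a(v)x(v)x(u)$ with $u\ne z$ do not decrease in expectation. If $v\notin C(z)$, nothing else changes. If $v\in C(z)$, then $x(v)\log\frac1{2x(v)}$ drops by exactly $2p\,a(v)x(v)$ in expectation. This is offset by the disappearance of the term $-2a(v)x(v)x(z)$. So the expected change of $\Phi$ is non-negative.
\end{proof}

\begin{observation}\label{obs:add}
The change of $\Phi$ under the simultaneous moves of a step is the sum of the changes under the individual moves.
\end{observation}

\begin{proof}
The value $x(v)$ is affected only by active nodes in $P[v]$. Each term of $\Phi-w(I)$ depends on one value $x(v)$, or on a product $x(u)x(v)$ with $u\in P(v)$. It is identically zero unless its nodes lie in $R$. If they do, $(*)$ for $v$ and for $u$ shows that $P[v]$, respectively $P[u]\cup P[v]$, contains at most one active node. So at most one move affects each term.
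\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Active nodes lie in $R$ and share a layer and a color, so by $(*)$ they are non-adjacent. When $z$ joins, its children get value $0$. Its other neighbors are in earlier layers and have value $0$ already. Hence $I$ stays independent.

By \eqref{eq:cond}, initially $\Phi\ge\mu(R)/2\ge\mu(V)/4$. The moves do not decrease $\Phi$, by the two observations. Line~\ref{line:cut} removes non-positive summands and can only increase the others. At the end $x=0$, so $w(I)=\Phi\ge\mu(V)/4$.

It remains to implement a step in $O(1)$ rounds. Beforehand, each $z$ learns $P(v),w(v),a(v),\lambda(v)$ for all its children. Put $\kappa(v)=2a(v)w(v)/\lambda(v)$. In each step, neighbors exchange their values of $x$, and each $v$ sends its parents
\[
B(v)=\kappa(v)x(P(v))+\sum_{u\in C(v)}\kappa(u)x(u).
\]
A move of $z$ adds to $x$ a vector $\delta$ supported on $C(z)\cup\{z\}$. It changes the quadratic part of $\Phi$ by
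\[
-\sum_vB(v)\delta(v)-\sum_v\sum_{u\in P(v)}\kappa(v)\delta(u)\delta(v).
\]
So $z$ can evaluate all its moves. The transmitted numbers are polynomially bounded. They have a common denominator of size $\poly(n)$, because $\operatorname{lcm}(1,\dots,t)=2^{O(t)}$. Thus $O(\log n)$ bits represent them exactly.
\end{proof}

\begin{corollary}\label{cor:select}
Suppose we are given a $(d,\ell)$-layering with $d\ge2$, and an admissible $a=O(\log n)$ with $a(u)\ge a(v)$ whenever $u\in P(v)$. Then $\Select$ can find an independent set of weight at least $\frac{\log d}{128d}\sum_vw(v)/a(v)$.
\end{corollary}

\begin{proof}
Let $x_0(v)$ be the largest power of two not exceeding $\log d/(16a(v)d)$. Then $4a(v)x_0(P(v))\le\frac14\log d\le\log(8d/\log d)\le\lambda(v)$, so Lemma~\ref{lem:select} applies.
\end{proof}

\subsection{Two Auxiliary Procedures}

The first procedure reduces the width. It is an instance of the local rounding method of \cite{GK21,FGGKR23}.

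\begin{lemma}\label{lem:thin}
Given a parent system of width $d$ and an integer $1\le D\le d$, a deterministic procedure $\Thin(D)$ computes in $O(\log^2d+\log^*n)$ rounds a set $X$ with $w(X)\ge\frac{D}{24d}w(V)$ and $|P(v)\cap X|<D$ for all $v\in X$. In particular, $\Thin(1)$ returns an independent set.
\end{lemma}

\begin{proof}
Compute a proper $O(d^2)$-coloring once. Let $s=\lceil\log(6d/D)\rceil$, $\theta_s=1/D$, and $\theta_i=\frac12(1+\frac1s)\theta_{i+1}$. Define
\[
c(Z)=\sum_{v\in Z}w(v)|P(v)\cap Z|,\qquad\Psi_i(Z)=w(Z)-\theta_ic(Z).
\]
We regard $c(Z)$ as a total edge weight on $G(Z)$. Since $\theta_0\le e/(6d)<1/(2d)$, the set $Z_0=V$ has $\Psi_0(Z_0)\ge w(V)/2$.

Given $Z_i$, apply Fact~\ref{fact:def} to $G(Z_i)$ with $\delta=1/(4s)$. Let $c'$ be the part of $c$ on bichromatic edges. A uniformly random subset of $Z_i$ has $\E[w-\theta_{i+1}c']\ge\frac12w(Z_i)-\frac14\theta_{i+1}c(Z_i)$. Nodes of one color share no term of $w-\theta_{i+1}c'$. So the method of conditional expectations, one color at a time, finds a subset $Z_{i+1}$ that attains this bound. Accounting for the monochromatic edges,
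\[
\Psi_{i+1}(Z_{i+1})\ge\tfrac12w(Z_i)-\theta_{i+1}\big(\tfrac14+\tfrac1{4s}\big)c(Z_i)=\tfrac12\Psi_i(Z_i).
\]
Let $X$ be the set of nodes of $Z_s$ with fewer than $D$ parents in $Z_s$. Then $w(X)\ge\Psi_s(Z_s)\ge2^{-s-1}w(V)\ge\frac{D}{24d}w(V)$. Each of the $s$ halvings takes $O(s+\log^*d)$ rounds.
\end{proof}

The second procedure chooses among candidate solutions.

\begin{lemma}\label{lem:merge}
Let $I_1,I_2,\dots$ be $\poly(n)$ independent sets, with positive integer coefficients $\pi_i\le\poly(n)$ known to all nodes. A deterministic procedure $\Merge$ computes in $\poly\log n$ rounds an independent set of weight at least $\sum_i\pi_iw(I_i)/(2\sum_i\pi_i)$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:cluster} with $\eta=1/2$ to the weights $w(v)\sum_{i:v\in I_i}\pi_i$. Each cluster $Q$ repeatedly halves the range of indices, keeping the half in which the $\pi$-weighted average of $w(I_i\cap Q)$ is larger. After $O(\log n)$ summations it has an index $i$ that is at least as good as the overall average, and it outputs $I_i\cap Q$. The union is independent because the clusters are non-adjacent. Summing over the clusters gives the bound.
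\end{proof}

\section{Approximation Algorithms for $\alpha$-Arboricity Graphs}

Theorem~\ref{thm:fast} is proved independently of the other theorems and covers bounded $\alpha$. In the other proofs we therefore assume that $\alpha$ exceeds a large constant depending on $\tau$.

\subsection{An $O(\alpha/\log\alpha)$-Approximation Algorithm}

We first split the graph into parts of small arboricity.

\begin{observation}\label{obs:split}
For a constant $\sigma\in(0,1]$, one can split $V$ in $O(\alpha^{2\sigma}\log n)$ rounds into $K=O(\alpha/\alpha')$ classes of arboricity at most $\alpha'$, where $\alpha^\sigma\le\alpha'=O(\alpha^{2\sigma})$.
\end{observation}

\begin{proof}
Let $q=\lceil\alpha^\sigma\rceil$, and let $r\ge0$ be minimal with $\alpha/q^r\le q^2$. Then $r\le1/\sigma$, and $\alpha'=\lfloor\alpha/q^r\rfloor$ lies in $[q,q^2]$. Apply Fact~\ref{fact:arb} with $p=4q$ recursively to depth $r$. This gives $(4q)^r\le4^r\alpha/\alpha'$ classes.
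\end{proof}

Let $H$ be the graph on $V$ that keeps only the edges inside classes. It has arboricity at most $\alpha'$, and $\OPT(H)\ge\OPT(G)$. An independent set of $H$ meets each class in an independent set of $G$.

\begin{algorithm}[h]
\caption{An $O(\alpha/\log\alpha)$-approximation.}\label{alg:main}
\begin{algorithmic}[1]
\State compute the classes and $H$ with $\sigma=\tau/24$
\State compute a $(d,O(\log n))$-layering of $H$, where $d=3\alpha'$
\State apply Lemma~\ref{lem:levels} to $H$ to get $X_1,\dots,X_J$ and $a$
\State for all $j$ in parallel, apply Corollary~\ref{cor:select} to $H(X_j)$ to get $I_j$
\State $\Merge$ the intersections of the sets $I_j$ with the classes, with coefficient $2^{J-j}$ for $I_j$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. On $X_j$ the function $a$ is the constant $2^{j+2}$, so $w(I_j)\ge\frac{\log d}{512d}2^{-j}w(X_j)$. By Lemmas~\ref{lem:merge} and~\ref{lem:levels}, the output has weight at least
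\[
\frac1{2K}\sum_j2^{-j}w(I_j)\ge\frac{\log d}{1024Kd}\sum_j4^{-j}w(X_j)\ge\frac{\log d}{2^{14}Kd}\,\OPT(H).
\]
Here $Kd=O(\alpha)$ and $\log d\ge\sigma\log\alpha$, which gives the ratio. The first four lines take $O(d^{12}\log n)=O(\alpha^\tau\log n)$ rounds, and the last takes $\poly\log n$ rounds.
\end{proof}

\subsection{Faster Algorithms}

To avoid $\Merge$, we peel only once and let the peeled nodes take part in the same run of $\Select$. They contribute little to the optimum, so it is enough that a small fraction of them survive.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Compute a $(d,\ell)$-layering with $d=3\alpha$ and $\ell=O(\log n)$. Put
\[
D=\lceil\alpha^{\tau/12}\rceil,\qquad m=\lfloor\sqrt{\log D}/10\rfloor\ge1,\qquad k=2^{9m}.
\]

\emph{Preparation.} Let $U_0$ be the output of $\Peel(k)$. Let $w'=w$ on $U_0$ and $w'=w/k$ elsewhere. Then $\OPT(G)\le w(U_0)+3w(V)/k\le4w'(V)$. Run $\Thin(D)$ with the weights $w'$ to get a set $X$ with $w'(X)\ge\frac{D}{96d}\OPT(G)$. Put $U=X\cap U_0$ and $W=X\setminus U_0$.

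\emph{Selection.} Let $G'$ be the graph on $X$ with the edges $uv$ for which $u\in P(v)\cap U$. Move $W$ to a new last layer. This is a $(D,\ell+1)$-layering of $G'$ in which the parents of $v$ are $P(v)\cap U$.

The set $W$ is independent in $G'$. So a node can use all its children in $W$ with probability $1/2$, and otherwise the fractional coloring of its children in $U$. This shows that $a=2$ on $W$ and $a=9m+3$ on $U$ is admissible.

On $U$, let $x_0$ be the power of two in $(\frac m{2D},\frac mD]$. On $W$, let $\lambda=8m$. The parents of any node have total $x_0$-value at most $m$, so \eqref{eq:cond} holds on $W$. It holds on $U$ because there $\lambda\ge\log\frac D{2m}\ge\frac12\log D\ge4(9m+3)m$.

Run $\Select$ on $G'$ with the weights $w''=w$ on $U$ and $w''=w/D$ on $W$. Since $2^{-8m}\ge m/k$, its output $I$ satisfies
\[
w''(I)\ge\frac1{8D}\big(m\,w(U)+2^{-8m}w(W)\big)\ge\frac m{8D}w'(X)\ge\frac m{768d}\OPT(G).
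\]

\emph{Repair.} Let $A=I\cap U$, which is independent in $G$, and let $B=I\cap W$. An edge of $G$ between $u\in B$ and $v\in A$ is absent from $G'$. Hence $v\notin P(u)$, and so $u\in P(v)$. Each node of $A$ thus has fewer than $D$ neighbors in $B$. For $u\in B$, put $g(u)=\max\{0,w(u)-w(N(u)\cap A)\}$. Then $g(B)\ge w(B)-Dw(A)$.

Run $\Thin(1)$ on $G(B)$, which has width $D$, with the weights $g$. This gives an independent set $Y$ on which $g>0$, with $g(Y)\ge g(B)/(24D)$. Output $Y$ together with the nodes of $A$ that have no neighbor in $Y$. This set is independent and has weight at least
\[
w(A)+g(Y)\ge\frac{23}{24}w(A)+\frac{w(B)}{24D}\ge\frac{w''(I)}{24}=\Omega\Big(\frac{\sqrt{\log\alpha}}{\alpha}\Big)\OPT(G).
\]
The runtime is $O(d+D^{12}\log n)=O(\alpha+\alpha^\tau\log n)$.
\end{proof}

The next proof uses the local-ratio scheme of \cite{BCGS17,KKSS20} and, as in \cite{FK25}, charges each edge the weight of its lighter endpoint. The additional step is to select only nodes whose total charge is small.

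\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Put $\beta=(2+\epsilon/2)\alpha$. We maintain residual weights, starting with $r_0=w$.

Consider an iteration with residual weights $r$. Let $b(v)=\sum_{u\in N(v)}\min\{r(u),r(v)\}$. An orientation with out-degree at most $\alpha$, which the nodes need not know, shows that $b(V)\le2\alpha\,r(V)$. Hence
\[
Y=\{v:r(v)>0,\ b(v)\le\beta r(v)\}\quad\text{satisfies}\quad r(Y)\ge(1-2\alpha/\beta)r(V)\ge\epsilon\,r(V)/5.
\]
On $G(Y)$, the sets $P(v)=\{u\in N(v)\cap Y:r(u)\ge r(v)\}$ form a parent system of width $\lfloor\beta\rfloor$. So $\Thin(1)$ gives an independent set $I\subseteq Y$ with $\beta r(I)\ge\epsilon\,r(V)/120$. The next weights are $r'(u)=\max\{0,r(u)-r(I\cap N[u])\}$. Every independent set $S$ satisfies
\[
r(S)-r'(S)\le\sum_{v\in I}\ \sum_{u\in S\cap N[v]}\min\{r(u),r(v)\}\le\sum_{v\in I}\max\{r(v),b(v)\}\le\beta r(I).
\]
Let $r_t,I_t$ belong to iteration $t$, and put $\Gamma_t=\OPT(G)-\beta\sum_{i<t}r_i(I_i)$. Taking $S$ optimal gives $\Gamma_t\le r_t(V)$, and therefore $\Gamma_{t+1}\le(1-\epsilon/120)\Gamma_t$. After $T=O(\epsilon^{-1}\log\epsilon^{-1})$ iterations, $\Gamma_T\le\frac\epsilon6\OPT(G)$.

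Now start from $X_T=\emptyset$. For $t=T-1,\dots,0$, obtain $X_t$ by adding to $X_{t+1}$ the nodes of $I_t$ that have no neighbor in it. Every $u\in X_{t+1}$ has $r_{t+1}(u)>0$, so $r_t(u)=r_{t+1}(u)+r_t(I_t\cap N(u))$. It follows that $r_t(X_t)\ge r_{t+1}(X_{t+1})+r_t(I_t)$. The independent set $X_0$ thus has $\beta w(X_0)\ge(1-\epsilon/6)\OPT(G)$, and $\beta/(1-\epsilon/6)\le(2+\epsilon)\alpha$. Each of the constantly many iterations takes $O(\log^2\alpha+\log^*n)$ rounds.
\end{proof}

\subsection{A Nearly Optimal Randomized Algorithm}

Following \cite{Ban15,BGG15}, we combine local colorability with a semidefinite relaxation. We solve the relaxation by the matrix multiplicative weights method with random projections, as in \cite{AK16}.

\begin{lemma}\label{lem:sdp}
Given a parent system of width $d$, a randomized algorithm with $\poly(d,\log n)$ rounds computes numbers $y(v)\in[0,1]$ and clusters as in Fact~\ref{fact:cluster} with $\eta=1/(100d)$. Each node with $y(v)>0$ is clustered and gets a unit vector $b_v$ of dimension $\poly(d,\log n)$. Moreover: (1) $\ip{b_u}{b_v}\le-\frac12\sqrt{y(u)y(v)}$ for adjacent such nodes; and (2) with probability at least $1/2$, $\sum_vw(v)y(v)\ge\OPT(G)/6$.
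\end{lemma}

\begin{proof}
Cluster with the weights $w$, and set $y=0$ outside the clusters. Fix a cluster $Q$. Restrict $P$ and $C$ to $Q$, and scale the weights so that $w(Q)=1$. Write $\OPT_Q=\OPT(G(Q))$ and $M=8/\eta^3$.

\emph{The relaxation.} Consider families $s$ of vectors $s_i$, indexed by $Q\cup\{0\}$. Put $m_0=1$ and $m_v=w(v)+w(C(v))/d$, so that $\sum_im_i\le3$. Let $T(s)=\sum_im_i|s_i|^2$. For a set $\mathcal E$ of pairs $(z,v)$ with $z\in P(v)$, let
\[
F_{\mathcal E}(s)=\sum_{v\in Q}w(v)\big(2\ip{s_0}{s_v}-|s_v|^2\big)-M\sum_{(z,v)\in\mathcal E}w(v)\ip{s_z}{s_v}.
\]
Let $F(s)=\min_{\mathcal E}F_{\mathcal E}(s)$. The minimum is attained by the pairs with positive inner product.

Put $\rho=2+Md$. The inequality $2|s_i||s_j|\le|s_i|^2+|s_j|^2$ gives the following bound.
\begin{itemize}
\item[$(\dagger)$] If each term $c\ip{s_i}{s_j}$ of $F_{\mathcal E}(s)$ is replaced by $|c||s_i||s_j|$, the sum is at most $\rho\,T(s)$.
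\end{itemize}
Let $X$ be the Gram matrix of the vectors $\sqrt{m_i}s_i$. Then $\operatorname{tr}X=T(s)$ and $F_{\mathcal E}(s)=\ip{A_{\mathcal E}}X$ for a symmetric matrix $A_{\mathcal E}$ with $\|A_{\mathcal E}\|\le\rho$. Taking $s_0=1$ and $(s_v)$ to be the indicator of a MWIS gives $T(s)\le3$ and $F_{\mathcal E}(s)=\OPT_Q$ for every $\mathcal E$. So any average of matrices $A_{\mathcal E}$ has an eigenvalue of at least $\OPT_Q/3$.

\emph{Solving it.} Let $\theta=\eta/\rho^2$ and $t^*=\lceil\rho^2\ln(n+1)/\eta^2\rceil$. In iteration $t\le t^*$ we choose a matrix $A_t$ of the form $A_{\mathcal E}$. Put $B_t=\theta\sum_{t'<t}A_{t'}$ and $X_t=e^{B_t}/\operatorname{tr}e^{B_t}$. The Golden--Thompson inequality, together with $e^x\le1+x+x^2$ for $|x|\le1$, gives
\[
\operatorname{tr}e^{B_{t+1}}\le\operatorname{tr}e^{B_t}\cdot\exp\big(\theta\ip{A_t}{X_t}+\theta^2\rho^2\big).
\]
The first trace is at most $n+1$, and the last is at least $\exp(\theta t^*\OPT_Q/3)$. So some $t$ has $\ip{A_t}{X_t}\ge\OPT_Q/3-2\eta$, however the matrices are chosen.

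Let $s^t$ be a family that corresponds to $X_t$, and let $\delta=\eta/\rho$. In iteration $t$ the nodes compute $e^{B_t/2}\Pi$, where $\Pi$ is a fresh random sign matrix with $O(\delta^{-2}\log n)$ columns. They divide row $i$ by $\sqrt{m_i}$ and scale all rows to obtain a family $\tilde s^t$ with $T(\tilde s^t)=1$. By the Johnson--Lindenstrauss lemma \cite{Ach03}, with probability at least $1/2$ all clusters and iterations satisfy
\[
|\ip{\tilde s^t_i}{\tilde s^t_j}-\ip{s^t_i}{s^t_j}|\le\delta|s^t_i||s^t_j|\qquad\text{for all }i,j.
\]
Choose $A_t=A_{\mathcal E}$ for the set $\mathcal E$ that attains $F(\tilde s^t)$. By $(\dagger)$, $F(\tilde s^t)\ge\ip{A_t}{X_t}-\eta$. The cluster keeps the family $s=\tilde s^t$ with the largest value of $F$, so $F(s)\ge\OPT_Q/3-3\eta$.

Node $v$ stores row $v$, and the root of the cluster tree stores row $0$. The matrix $B_t$ is supported on the diagonal, the edges, and row and column $0$. Multiplying a vector by it needs one exchange between neighbors, one sum and one broadcast. We have $\|B_t\|\le\poly(d,\log n)$, and each row of $e^{B_t/2}$ has norm at least $e^{-\|B_t\|/2}$. So a Taylor polynomial of degree $\poly(d,\log n)$, evaluated with $\poly(d,\log n)$ bits, has relative error small enough to be absorbed in $\delta$. This gives the runtime.

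\emph{The output.} Let $\phi_v=2\ip{s_0}{s_v}-|s_v|^2\le|s_0|^2\le1$. Call $v$ \emph{good} if $\phi_v\ge\eta$ and $\ip{s_z}{s_v}<1/M$ for all $z\in P(v)$. Any other node contributes at most $\eta w(v)$ to $F(s)$, and we give it $y(v)=0$. A good node has $\ip{s_0}{s_v}>0$ and $|s_v|\ge\eta/2$. Define $y(v)$ and a unit vector $b_v\perp s_0$ by
\[
\frac{s_v}{|s_v|}=\sqrt{y(v)}\,\frac{s_0}{|s_0|}+\sqrt{1-y(v)}\,b_v.
\]
Then $y(v)\ge\ip{s_0}{s_v}^2/|s_v|^2\ge\phi_v\ge\eta$. For adjacent good nodes,
\[
\sqrt{y(u)y(v)}+\sqrt{(1-y(u))(1-y(v))}\,\ip{b_u}{b_v}\le\frac4{M\eta^2}=\frac\eta2\le\frac12\sqrt{y(u)y(v)},
\]
which implies (1). Also $\sum_{v\in Q}w(v)y(v)\ge F(s)-\eta\ge\OPT_Q/3-4\eta$. Undoing the scaling and summing over the clusters gives $\sum_vw(v)y(v)\ge\OPT(G)/3-5\eta w(V)$. Since $w(V)\le(2d+1)\OPT(G)$, this implies (2).
\end{proof}

We use the vectors to sample a subgraph that is sparser than a uniform sample, and then run $\Select$ on it.

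\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Compute $H$ and its $(d,O(\log n))$-layering as in Algorithm~\ref{alg:main}, with $\sigma$ small enough that all $\poly(d)$ factors below are $O(\alpha^\tau)$. Put $L=\log d$. On $H$, let $I_*$ be the output of $\Thin(1)$, and let $U$ be the output of $\Peel(L^2)$. Then
\begin{equation}\label{eq:rest}
\OPT(H)\le\OPT(H(U))+\frac{3w(V)}{L^2}\le\OPT(H(U))+\frac{72d}{L^2}w(I_*).
\end{equation}
A constant function $a=O(\log L)$ is admissible on $H(U)$.

Apply Lemma~\ref{lem:sdp} to $H(U)$. We condition on its conclusion (2), which costs a factor of at most $2$. Let $U_0=U$. For each $i\ge1$ with $\gamma_i=2^i/L\le1/2$, let $U_i=\{v\in U:y(v)\ge\gamma_i\}$. If $i$ is the largest index with $v\in U_i$, then $y(v)\le4\cdot2^i/L$. Hence
\begin{equation}\label{eq:sum}
\OPT(H(U))\le\frac{24}L\sum_{i\ge0}2^iw(U_i).
\end{equation}
We find independent sets $I_i$ of $H$ with
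\begin{equation}\label{eq:goal}
\E[w(I_i)]=\Omega\Big(\frac{4^iL}{ad}\Big)w(U_i).
\end{equation}
For $i=0$ this is Corollary~\ref{cor:select}.

For $i\ge1$, each cluster broadcasts a standard Gaussian vector $g$. Let $g_v=\ip g{b_v}$ and $\zeta=\sqrt{\ln d}$. Given $g$, each $v\in U_i$ samples itself independently, with probability $e^{\zeta g_v-\zeta^2}$ if $g_v\le\zeta$ and $0$ otherwise. For adjacent $u,v\in U_i$ we have $\ip{b_u}{b_v}\le-\gamma_i/2$, and so
\[
\Pr[v\text{ sampled}]=\frac1{2\sqrt d},\qquad
\Pr[u,v\text{ sampled}]\le e^{-2\zeta^2}\E\big[e^{\zeta(g_u+g_v)}\big]\le d^{-1-\gamma_i/2}.
\]
(With $\poly(d,\log n)$ bits of precision these probabilities change by at most $d^{-3}$, which affects only constants.)

Discard the sampled nodes that have more than $d_i=\lceil4d^{(1-\gamma_i)/2}\rceil$ sampled parents. By Markov's inequality, $v$ is sampled and discarded with probability at most $d^{-\gamma_i/2}/d_i\le1/(4\sqrt d)$. So $v$ remains with probability at least $1/(4\sqrt d)$. The remaining nodes have a layering of width $d_i$, and $\log d_i\ge L/4$. Corollary~\ref{cor:select} gives
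\[
\E[w(I_i)]\ge\frac{\log d_i}{128\,a\,d_i}\cdot\frac{w(U_i)}{4\sqrt d}=\Omega\Big(\frac{d^{\gamma_i/2}L}{ad}\Big)w(U_i).
\]
Since $d^{\gamma_i/2}=2^{2^{i-1}}\ge4^{i-1}$, this proves \eqref{eq:goal}.

Finally, intersect $I_*$ and the sets $I_i$ with the $K$ classes. $\Merge$ the results, with coefficients proportional to $1$ for $I_*$ and to $2^{-i}$ for $I_i$. By \eqref{eq:rest}--\eqref{eq:goal}, the expected weight of the output is at least
\[
\frac1{6K}\Big(w(I_*)+\sum_i2^{-i}\E[w(I_i)]\Big)=\Omega\Big(\frac{L^2}{aKd}\Big)\OPT(H)=\Omega\Big(\frac{\log^2\alpha}{\alpha\log\log\alpha}\Big)\OPT(G).\qedhere
\]
\end{proof}

Sequential hardness limits further progress, even though local computation is free.

\begin{observation}\label{obs:hard}
Suppose that NP does not have circuits of size $2^{\poly\log n}$. Then there is $c>0$ such that, for every sufficiently large fixed $\alpha$, no CONGEST algorithm with private randomness and $\poly\log n$ rounds has expected ratio at most $c\alpha/\log^2\alpha$.
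\end{observation}

\begin{proof}
Run such an algorithm on an unweighted graph of maximum degree $\alpha$, whose arboricity is at most $\alpha$. The identifier of a node and all the messages it has sent and received comprise $\poly\log n$ bits. They determine the conditional distribution of its next messages and of its output. These distributions fit, with negligible error, in a table of size $2^{\poly\log n}$, so a randomized circuit of that size simulates the network.

Take the best of $\poly(n)$ runs, and fix the random bits by a union bound over all inputs. This gives a deterministic circuit with ratio $2c\alpha/\log^2\alpha$. By \cite{BK19}, there is $c'>0$ such that achieving the ratio $c'\alpha/\log^2\alpha$ on these graphs is NP-hard under randomized reductions, for all large $\alpha$. Choose $c<c'/2$.
\end{proof}

\section{Approximation Algorithm for Graphs with Bounded Degree}\label{sec:degree}

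When the degree is bounded, we are free to order the nodes by their values of $a$. This removes the need for both the Barenboim--Elkin partition and $\Merge$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Theorem~\ref{thm:fast} we may assume $\Delta\ge2$. Apply Lemma~\ref{lem:levels} with $P(v)=N(v)$ and $d=\Delta$. The function $a$ it returns satisfies $\OPT(G)=O(\sum_vw(v)/a(v))$. Run $\Thin(D)$ with $D=\lceil\Delta^{1/13}\rceil$ and the weights $w/a$. The resulting set $X$ induces a graph of maximum degree less than $D$.

Put the nodes of $X\cap X_j$ in layer $J+1-j$. This is a $(D,J)$-layering of $G(X)$. The function $a$ is still admissible, and $a(u)\ge a(v)$ whenever $u$ is a parent of $v$. Corollary~\ref{cor:select} gives an independent set of weight at least
\[
\frac{\log D}{128D}\cdot\frac D{24\Delta}\sum_{v\in V}\frac{w(v)}{a(v)}=\Omega\Big(\frac{\log\Delta}\Delta\Big)\OPT(G).
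\]
The runtime is $O(\Delta\log\log\Delta+D^{12}J+\log^*n)=O(\Delta\log\log\Delta+\log^*n)$.
\end{proof}

\subparagraph*{The ratio and the dependence on $n$ are optimal.}
Boppana, Halld\'orsson and Rawitz \cite{BHR20}, using a construction of Alon \cite{Alon10}, show that there are $c_1,c_2>0$ such that every algorithm with $c_1\log_\Delta n$ rounds has ratio at least $c_2\Delta/\log\Delta$. This holds even with randomization and unbounded messages. Together with Theorem~\ref{thm:degree}, the best ratio for fixed $\Delta$ in $o(\log n)$ rounds is $\Theta(\Delta/\log\Delta)$, in both LOCAL and CONGEST. The $\log^*n$ term is necessary, because a deterministic constant-factor approximation on cycles takes $\Omega(\log^*n)$ rounds \cite{CHW08,LW08}.

\end{document}
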